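\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\tin}{\tau^{\rm in}}
\newcommand{\tfr}{\tau^{\rm fr}}
\newcommand{\tmid}{\tau^{\rm mid}}
\newcommand{\tout}{\tau^{\rm out}}

\begin{document}
\title{Infinitely many Kasner inversions inside black holes with charged scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the interior of a static black hole, with spherical or planar symmetry, which solves the Einstein--Maxwell--Klein--Gordon equations with a charged scalar field. We assume that its horizon data are close to those of a subextremal Reissner--Nordstr\"om solution. Hartnoll, Horowitz, Kruthoff and Santos predicted that, for special data, the approach to the singularity consists of infinitely many Kasner inversions. The available theorems cover at most one inversion.

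We prove that every continuous family of hairy black holes branching off Reissner--Nordstr\"om contains uncountably many members with infinitely many inversions. The numbers of zeros of the scalar field between consecutive inversions can be prescribed, and every finite number of inversions occurs as well. We also classify all the interiors with small hair: those with finitely many inversions end in a Kasner singularity, and their data form an open set of full measure.
\end{abstract}

\noindent{\bf Keywords:} hairy black holes, Kasner inversions, oscillatory singularities, holographic superconductors, symbolic dynamics.

\noindent{\bf 2020 AMS Subject Classification:} Primary 83C57, 83C75; Secondary 34C28, 34E10, 37B10.

\section{Introduction}

This paper deals with the singularity inside a static black hole that carries a charged scalar field. Behind the horizon the metric and the electromagnetic potential take the form
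\begin{equation}\label{M}\tag{M}
\mathbf g=-a^2r^4\,d\tau^2+a^2\,dt^2+r^2\,d\sigma_k,\qquad \mathbf A=A\,dt .
\end{equation}
Here $a,r,A$ and the scalar field $\phi$ are real functions of $\tau$, and $d\sigma_k$ is the metric of the unit sphere ($k=1$) or of the plane ($k=0$).

It helps to look first at the case $\phi\equiv0$. This is the Reissner--Nordstr\"om solution, in which $r$ decreases from the event horizon to a smooth Cauchy horizon. An arbitrarily small $\phi$ changes the picture. Using numerics and matched asymptotics, Hartnoll, Horowitz, Kruthoff and Santos \cite{HHKS} found the following sequence of events. Where the Cauchy horizon would have been, $a$ collapses to an extremely small value. The scalar field then performs many oscillations, described by Bessel functions. After that the solution resembles a Kasner metric with $\phi\approx\alpha\log(1/r)$ and exponents
\begin{equation}\label{kasner}
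\Big(\frac{\alpha^2-1}{\alpha^2+3},\ \frac{2}{\alpha^2+3},\ \frac{2}{\alpha^2+3}\Big).
\end{equation}
If $|\alpha|>1$ this regime lasts until $r=0$. If $|\alpha|<1$ then $a$ grows until the electric field stops it, and $\alpha$ is replaced by $1/\alpha$. This is a \emph{Kasner inversion}. When $\alpha$ is very small the inversion may start new oscillations, so that the whole sequence repeats. It is predicted in \cite{HHKS} that \emph{the number of inversions becomes infinite at a discrete set of temperatures, near which the final Kasner exponent behaves in a fractal way}.

The absence of a Cauchy horizon was shown in \cite{HHKS,CLY}. Similar numerical results hold for asymptotically flat black holes \cite{DHS}, and the billiard picture of \cite{He} suggests that typical solutions have finitely many inversions. The rigorous theory starts with the work of Van de Moortel \cite{VdM} on an uncharged scalar field. The closest result to ours is due to Li and Van de Moortel \cite{LV}, who treat the charged field in spherical symmetry. They compute the first exponent $\alpha$, which oscillates rapidly with the size $\ep$ of the hair. After discarding a set of $\ep$ which includes neighborhoods of the zeros of $\alpha$, they prove that a Kasner singularity forms after at most one inversion. They leave open what happens for the remaining $\ep$, and in particular whether there can be several, or infinitely many, inversions. Endless oscillations are familiar in the Bianchi IX model \cite{BKL,Ri}, and have been studied inside black holes with other matter or less symmetry, see e.g.\ \cite{DCHS,HP}. For \eqref{M} we know of no construction with two inversions.

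Our approach comes from the paper of Calamai, Franca and Posp\'i\v sil \cite{CFP} on Melnikov chaos. They obtain trajectories with a prescribed future by selecting nested intervals on an arbitrary transversal curve. Their scheme needs only a flight time which is large near the stable manifold and a function which changes sign. No periodicity and no non-degeneracy are required. (Nested intervals are also behind the classical oscillatory motions of the Sitnikov problem \cite{Mo}.) In our problem the curve is a family of black holes, $\alpha$ replaces the distance from the stable manifold, the phase of the scalar field replaces the flight time, and a Bessel function supplies the sign changes. That the scheme tolerates a different return map at each step is essential, because the scales of successive cycles form a tower of exponentials. There is also a new feature. At $\alpha=0$ the phase is large but finite, so the return map has folds. These are harmless for existence, but they lead us to a complex analytic argument when we estimate the measure.

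The main results are the following.
\begin{description}
\item[1] Every continuous branch of hairy black holes issuing from Reissner--Nordstr\"om contains solutions with infinitely many inversions, and with prescribed numbers of zeros of $\phi$ between them. The set of such solutions is uncountable, so it is larger than the discrete set suggested in \cite{HHKS}. Every finite number of inversions also occurs.
\item[2] We describe the interior for \emph{all} small hair. It always ends at a curvature singularity, and either the Kasner exponents converge or there are infinitely many inversions.
\item[3] The data of the second kind form a closed set of Lebesgue measure zero.
\end{description}

Section \ref{S2} contains the equations and the assumptions, and Section \ref{S3} the statements. In Section \ref{S4} we follow a solution through one cycle. The theorems are proved in Section \ref{S5}, and Section \ref{S6} relates the return maps to the shift on two symbols. The reduced equations are derived in the appendix.

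\section{Preliminary constructions and notation}\label{S2}

Let $q$ and $m^2$ be the charge and the squared mass of the scalar field, and $\Lambda$ the cosmological constant. We assume throughout:
\begin{description}
\item[F] $k\in\{0,1\}$, $q>0$, and $\Lambda,m^2\in\mathbb R$.
\end{description}
With a prime for $d/d\tau$, the field equations for \eqref{M} are
\begin{equation}\label{sys}
\begin{gathered}
r'=-Pr,\qquad a'=(P-Z)a,\qquad P'=-a^2W,\\
Z'=-2\omega^2\phi^2+a^2r^2\big(k-2(\Lambda+m^2\phi^2)r^2\big),\\
A'=a^2Q,\qquad Q'=-q^2r^4A\phi^2,\qquad \phi''=-(\omega^2+m^2a^2r^4)\phi,
\end{gathered}
\end{equation}
together with the constraint, which is preserved by \eqref{sys},
\begin{equation}\label{con}
2PZ=P^2+E+a^2W .
\end{equation}
Here $Q$ is the electric charge and
\[
\omega=qAr^2,\qquad E=\phi'^2+\omega^2\phi^2,\qquad W=Q^2-kr^2+(\Lambda+m^2\phi^2)r^4 .
\]
Two direct consequences are
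\begin{equation}\label{ric}
P'=P^2-2PZ+E,\qquad (2QA+2P-Z)'=ka^2r^2\ge0 .
\end{equation}
The second one is the scaling identity used in \cite{CLY,HHKS} to exclude a Cauchy horizon.

A \emph{horizon datum} is a triple $d=(r_+,Q_+,\phi_+)$, with $r_+>0$, at which $W$ takes a value $W_+<0$. System \eqref{sys} is polynomial in $(a^2,r,P,Z,A,Q,\phi,\phi')$. It has the equilibrium
\[
a^2=P=A=\phi'=0,\qquad (r,Q,\phi)=d,\qquad Z=Z_+:=W_+/(2r_+),
\]
with one eigenvalue $-2Z_+>0$ and all the others zero. By the \emph{solution with datum $d$} we mean the branch $a^2>0$ of its strong unstable manifold. It is an analytic function of $d$ and $e^{-2Z_+\tau}$, it satisfies \eqref{con}, and it describes the interior of a non-degenerate Killing horizon located at $\tau=-\infty$. The value of $Z_+$ only fixes the unit of $t$. We have $P>0$ near $-\infty$, hence always by \eqref{ric}. So $r$ is decreasing.

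We perturb a subextremal Reissner--Nordstr\"om solution:
\begin{description}
\item[K] $d_0=(r_0,Q_0,0)$, with $r_0,Q_0>0$ and $Q_0^2-kr_0^2+\Lambda r_0^4<0$.
\end{description}
For the datum $d_0$ we have $P=a^2r$ and $dP/dr=W/r^2$, and $W$ changes sign exactly once in $(0,r_0)$. Hence $P$ vanishes at a unique $r_-\in(0,r_0)$, and $W(r_-)>0$. As $\tau\to+\infty$, $a$ and $P$ tend to zero exponentially, while
\[
r\to r_-,\qquad Z\to Z_-:=\frac{W(r_-)}{2r_-}>0,\qquad A\to A_-:=\frac{Q_0}{r_-}-\frac{Q_0}{r_0}>0 .
\]
Integrating \eqref{ric} from $-\infty$, we find $c_0>0$ such that, for all $d$ near $d_0$,
\begin{equation}\label{noether}
2QA\ge c_0+Z-2P .
\end{equation}

\subsubsection*{Notation}
The letters $c,C$ denote positive constants which depend only on the quantities in \textbf{F} and \textbf{K}, and $X\asymp Y$ means $cY\le X\le CY$. By the symmetry $\phi\mapsto-\phi$ we may take $\phi_+>0$. As long as $A>0$ we then have $E>0$, and we define a continuous angle $\psi$ by
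\[
\phi'=\sqrt E\cos\psi,\qquad \omega\phi=\sqrt E\sin\psi,\qquad \psi\in(0,\pi)\ \text{ near }\tau=-\infty .
\]
At a zero of $\phi$ we have $\psi'=\omega>0$. So $\lfloor\psi(\tau)/\pi\rfloor$ is the number of zeros of $\phi$ up to time $\tau$. The angle $\psi$ is continuous in $(\tau,d)$.

All our estimates take place in the region
\[
\DD:\qquad \tfrac12A_-\le A\le2A_-,\quad 0<Q\le2Q_0,\quad r\le2r_0,\quad E\le1 .
\]
There $Q$ is non-increasing and $r^2|\phi|\le C|\omega\phi|\le C$, so \eqref{sys} gives
\begin{gather}
|W|\le C,\qquad |P'|+|A'|\le Ca^2,\qquad |Z'+2\omega^2\phi^2|\le Ca^2(r^2+\omega^2\phi^2),\label{e1}\\
\begin{gathered}
(\log\omega)'=-2P+O(a^2),\qquad (\log E)'=-4P\sin^2\psi+O(a^2),\\
\psi'=\omega-P\sin2\psi+O(a^2).
\end{gathered}\label{e2}
\end{gather}
We also use the time $s=\log(1/r)+\text{const}$, for which $ds=P\,d\tau$, and the ratios
\[
\alpha=\phi'/P,\qquad \Xi=\omega/P,\qquad u=a^2/P^2,\qquad h=E/P^2=\alpha^2+\Xi^2\phi^2 .
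\]
They satisfy $2Z/P=1+h+uW$ and
\begin{equation}\label{ssys}
\begin{gathered}
(\log u)_s=1-h+uW,\qquad (\log P)_s=-uW,\qquad (\log A)_s=uPQ/A,\\
Q_s=-\Xi^2\phi^2P/A,\qquad \phi_s=\alpha,\qquad \alpha_s=uW\alpha-(\Xi^2+m^2ur^4)\phi .
\end{gathered}
\end{equation}

\section{Statement of the main results}\label{S3}

The generalized Kasner exponents of \eqref{M} are the principal curvatures of the slices $\tau=\text{const}$, divided by their sum. They are
\[
\Big(p,\ \frac{1-p}2,\ \frac{1-p}2\Big),\qquad p=\frac{Z-P}{Z+P}.
\]
An \emph{inversion} is a time interval, within the region $r\le r_-/2$, on which $p$ goes from $-1/5$ to $1/5$, with $|p|<1/5$ in its interior. Equivalently, $Z/P$ rises from $2/3$ to $3/2$. Each inversion contains a local maximum of $a$. The thresholds serve only to ignore the very weak bounces which occur for $|\alpha|$ close to $1$.

We call a solution \emph{regular} if $P,Z,\phi'$ have finite limits as $\tau\to\infty$, $P_\infty>0$, the number $\alpha_\infty=\phi'_\infty/P_\infty$ satisfies $|\alpha_\infty|\ge1$, and the exponents converge to \eqref{kasner} with $\alpha=\alpha_\infty$. Such a solution has finitely many inversions. We call a solution \emph{oscillatory} if it has infinitely many.

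\begin{theorem}\label{T1}
Assume \textbf{F} and \textbf{K}. There is a neighborhood $\mathcal U$ of $d_0$ such that the following holds for every $d\in\mathcal U$ with $\phi_+\ne0$.
\begin{description}
\item[a)] The solution exists for all $\tau$ and reaches $r=0$ in finite proper time. For small $r$ it satisfies $Q\ge c$ and $R_{\mu\nu}R^{\mu\nu}\ge cr^{-8}$.
\item[b)] It is either regular or oscillatory. The regular data form an open set, on which $\alpha_\infty$ is continuous.
\item[c)] If it is oscillatory, there are $\eta_n\to0$ such that the $n$-th inversion is preceded by a Kasner epoch in which $r$ shrinks by the factor $\sqrt{\eta_n}$ and $p=-\frac13+O(\sqrt{\eta_n})$. Moreover $\limsup_{\tau\to\infty}p=1$.
\end{description}
\end{theorem}

Next we consider a family of black holes, that is, a path $\ep\mapsto d(\ep)$, $\ep\ge0$, of horizon data. We use one of two hypotheses.
\begin{description}
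\item[P1] The path is continuous, $d(0)=d_0$, and $\phi_+(\ep)\neq0$ for $\ep>0$.
\item[P2] The path is real analytic near $0$, $d(0)=d_0$, and $\phi_+(\ep)=\ep$.
\end{description}

\begin{theorem}\label{T2}
Assume \textbf{F}, \textbf{K} and \textbf{P1}. Let $(N_n)_{n\ge1}$ be positive integers with $\sup_nN_n^{1/n}<\infty$, and let $\ep_1>0$. Then there is $\ep_*\in(0,\ep_1)$ with the following properties.
\begin{description}
\item[a)] The solution with datum $d(\ep_*)$ is oscillatory. For every $n$, its scalar field has exactly $N_n$ zeros between the $n$-th and the $(n+1)$-th inversion.
\item[b)] Every neighborhood of $\ep_*$ contains, for each large $N$, an open interval of regular solutions with exactly $N$ inversions. In every such neighborhood $|\alpha_\infty|$ takes all the values in $(1,\infty)$.
\end{description}
Moreover, for every $N\ge1$, the interval $(0,\ep_1)$ contains an open interval of regular solutions with exactly $N$ inversions.
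\end{theorem}

\begin{theorem}\label{T3}
Assume \textbf{F}, \textbf{K} and \textbf{P2}. There is $\ep_0>0$ such that the set of $\ep\in(0,\ep_0)$ with an oscillatory solution has Lebesgue measure zero. If $\mathcal U$ is small enough, the oscillatory data also have measure zero in $\mathcal U$.
\end{theorem}

\begin{remark}
Theorem \ref{T2} uses nothing about the exterior of the black hole. It therefore applies to any continuous branch of static hairy black holes which bifurcates from a subextremal Reissner--Nordstr\"om--AdS solution, whatever the boundary condition at infinity. The holographic superconductors of \cite{Gu,HHH} near their critical temperature are branches of this kind. In spherical symmetry such branches are constructed in \cite{Zh}. We make no claim about large hair, or about perturbations which depend on $t$.
\end{remark}

\section{Construction of the return map}\label{S4}

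A cycle consists of a collapse of $a$, a Kasner epoch and an inversion. We first isolate a region which the solution never leaves after its first collapse.

\begin{lemma}\label{trap}
There is $\eta_0>0$ with the following property. Suppose that at time $\tau_*$ the solution is in $\DD$ and
\[
|A-A_-|\le A_-/8,\qquad 0<Z\le4Z_-,\qquad r^2+P+E\le\eta_0 .
\]
Then it exists and stays in $\DD$ for all $\tau\ge\tau_*$. At these times, which we call \emph{trapped}, $P$ decreases and
\[
|A-A_-|\le A_-/4,\qquad Z>0,\qquad Q\ge c,\qquad W\ge c,\qquad |\phi''|\le2\omega^2|\phi| .
\]
For trapped times $\tau_1\le\tau_2$,
\begin{equation}\label{mono}
\int_{\tau_1}^\infty a^2\le CP(\tau_1),\qquad E(\tau_2)\le2E(\tau_1),\qquad Z(\tau_2)\le2Z(\tau_1).
\end{equation}
Moreover $r\to0$ in finite proper time, and the solution is regular if $\lim P>0$.
\end{lemma}

\begin{proof}
As long as the solution is in $\DD$ with $Z>0$, $P\le2\eta_0$ and $E\le2\eta_0$, inequality \eqref{noether} gives $Q\ge c$. Then $W\ge Q^2-C\eta_0\ge c$. So $P$ decreases, the first bound in \eqref{mono} holds, and $Z\ge P/2$ by \eqref{con}. By \eqref{e1} and \eqref{e2}, $A$ changes by $O(\eta_0)$, while $E$ and $Z$ grow at most by a factor $1+O(\eta_0)$. Hence the assumptions persist. By \eqref{con}, $a^2\le C\eta_0$, which gives the bound on $\phi''$. All the unknowns are bounded except $\phi$, which grows at most linearly, so the solution is global.

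By \eqref{e2}, $(\log(E/r^4))'\ge-Ca^2$. Thus $P\ge E/(2Z)\ge c'r^4$, with $c'>0$ depending on the solution, and so $r\to0$. It also follows from \eqref{ssys} that $\int^su\,ds$ grows at most linearly in $s$. Therefore the proper time $\int ar^2d\tau=\int\sqrt u\,r^2ds$ is finite.

Suppose that $P_\infty>0$. Then $r$ and $\omega\phi$ decay exponentially, so $\phi'$ and $Z$ converge. By \eqref{con}, $a^2W$ converges too, and its limit is zero since it is integrable. Hence $2P_\infty Z_\infty=P_\infty^2+\phi_\infty'^2$, which gives \eqref{kasner}. Finally $a\to0$ forces $Z_\infty\ge P_\infty$, that is, $|\alpha_\infty|\ge1$.
\end{proof}

Fix $C_0\ge8Z_-+2qA_-r_-^2/Z_-$ so large that $2/C_0\le W\le C_0$ at trapped times, and also near the Cauchy horizon of the unperturbed solution. Let $\delta>0$ be a small constant, to be fixed in the next proof; from then on $c$ and $C$ may depend on it. An \emph{entry state} is a state in $\DD$ with $|A-A_-|\le A_-/4$ and
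\[
P=\delta Z,\qquad 0<Z\le C_0,\qquad \frac{\delta}{C_0}\le\frac{a^2}{Z^2}\le C_0\delta,\qquad \lambda:=\frac{\omega(1+\phi^2)}{Z}\le C_0 .
\]
To an entry state we attach the numbers
\[
\theta=E/Z^2>0,\qquad w=\omega/Z\le\lambda,\qquad \eta=\exp\big(-1/(60\theta)\big).
\]

\begin{lemma}[Collapse]\label{collapse}
Let the solution be at an entry state at time $\tin$, with $\theta$ small enough. There are times $\tin<\tmid<\tout$, depending continuously on this state, with the following properties. On $[\tin,\tout]$ the solution stays in $\DD$, $0<Z\le2Z(\tin)$, $A$ changes by at most $A_-/16$, and there is no inversion. Moreover:
\begin{description}
\item[i)] at $\tout$ we have $P+E\le C\theta$, $\max\{r^2,u,\Xi(1+\phi^2)\}\le\eta$ and $|\log u|\le C\theta^{-2}$;
\item[ii)] $\psi(\tmid)-\psi(\tin)\ge cw/\theta-C$;
\item[iii)] if $\phi(\tmid)=0$, then $\alpha(\tout)\cos\psi(\tmid)\ge c(\theta+\lambda)^{-1/2}$;
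\item[iv)] if $|\alpha(\tout)|\le\eta^{1/4}$, then $|\phi|\ge c$ on $[\tmid,\tout]$.
\end{description}
\end{lemma}

\begin{proof}
Divide $a,P,Z,\omega,\phi'$ by $Z(\tin)$, and multiply $\tau$ by it. This leaves \eqref{con}, the first line of \eqref{sys} and the first equation in \eqref{ric} unchanged. It preserves \eqref{e1} and \eqref{e2}, since $Z(\tin)\le C_0$. So we compute as if $Z(\tin)=1$ and $\tin=0$.

\emph{Step 1: $0\le\tau\le\tfr:=1/(16\theta)$.} As long as the solution is in $\DD$ with $\frac12\le Z\le2$ and $P\le\frac14$, we have $a^2\le C_0\delta e^{-\tau/2}$. By \eqref{e1} and \eqref{e2}, $A$ and $P$ then change by $O(\delta)$, $E\le2\theta$, and $\frac34-C\delta\le Z\le1+C\delta$. Also $Q>0$ by \eqref{noether}. We fix $\delta$ so small that these bounds improve the assumptions, and that $A$ changes by less than $A_-/32$.

Now \eqref{ric} gives $P'\le-\frac34P+2\theta$, so that $\int_0^{\tfr}P\le1$. By \eqref{e2}, $E\asymp\theta$ and $\omega\asymp w$. Using \eqref{ric} again, $P'\ge-4P+c\theta$. Altogether, on $[0,\tfr]$,
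\begin{equation}\label{stage1}
a^2\le Ce^{-\tau/2},\qquad E\asymp\theta,\qquad \omega\asymp w,\qquad c\theta\le P\le e^{-3\tau/4}+3\theta .
\end{equation}
Integrating \eqref{e2}, we get $\psi(\tfr)-\psi(0)\ge cw/\theta-C$. Since $\psi$ crosses the multiples of $\pi$ only upwards, ii) holds for any $\tmid\ge\tfr$ up to which the solution stays in $\DD$. With the index $1$ for values at $\tfr$, we have
\[
P_1\asymp\theta,\qquad h_1\asymp1/\theta,\qquad \Xi_1\asymp w/\theta,\qquad ce^{-1/(4\theta)}\le u_1\le C\theta^{-2}e^{-1/(32\theta)} .
\]

\emph{Step 2: $P$ is frozen.} Put $s=\log(r_1/r)$, and let $\tout$ be the time at which $s=1/(100\theta)$. In $\DD$ we have $(\log u)_s\le1+Cu$. So, up to $\tout$,
\[
u\le e^{-1/(50\theta)},\qquad \int u\,ds\le\eta .
\]
Hence $P$ and $A$ are constant up to factors $1+O(\eta)$, $E\le C\theta$, $0<Z\le2$, and $Q>0$ by \eqref{noether}. Thus the solution stays in $\DD$ and reaches $\tout$. Furthermore
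\[
\Xi=\Xi_1e^{-2s}(1+O(\eta)),\qquad h\le C/\theta,\qquad |\phi-\phi(0)|\le C\theta^{-3/2}.
\]
At $\tout$ we obtain $\Xi(1+\phi^2)\le C\lambda\theta^{-4}e^{-1/(50\theta)}\le\eta$. The lower bound for $u$ follows from $(\log u)_s\ge-C/\theta$. This proves i). There is no inversion, because $Z/P\ge2$ in Step 1 and $(Z/P)_s\le Cu/\theta$ in Step 2.

\emph{Step 3: the amplitude.} Let $\tmid$ be the time at which $s=\frac12\log(1+4\Xi_1)$. It precedes $\tout$, since $\Xi_1\le C/\theta$. We claim that
\begin{equation}\label{ampl}
h(\tmid)\ge ch_1/(1+\Xi_1)\ge c/(\theta+\lambda).
\end{equation}
If $\Xi_1\le1$ this follows from $(\log h)_s\ge-4-Cu$. If $\Xi_1>1$, then $\Xi\ge1/6$ on $[\tfr,\tmid]$, and \eqref{e2} gives
\[
\big(\log(E/\omega)\big)_s=2\cos2\psi+O(u),\qquad \big(\Xi^{-1}\sin2\psi\big)_s=2\cos2\psi+O(1/\Xi).
\]
As $\int ds/\Xi\le C$, the ratio $E/\omega=hP/\Xi$ changes by a bounded factor. This proves \eqref{ampl}.

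On $[\tmid,\tout]$ use the time $x=P_1(\tau-\tmid)$, which is at most $C/\theta$. Then $\phi_x=\alpha(1+O(\eta))$ and
\[
\phi_{xx}=-V\phi,\qquad |V|\le\tfrac18e^{-4x}.
\]
If $\phi=0$ at $x=0$, then $|\phi|\le x\max|\phi_x|$, so $\phi_x$ changes by at most $\frac1{128}\max|\phi_x|$. Together with \eqref{ampl}, this gives iii).

Suppose finally that $|\alpha(\tout)|\le\eta^{1/4}$, and let $S=\max|\phi|$ on this interval. Integrating backwards, $|\phi_x|\le2\eta^{1/4}+\frac{S}{32}e^{-4x}$. At $x=0$ this bound and \eqref{ampl} give $S\ge c$. The oscillation of $\phi$ is then at most $C\eta^{1/4}/\theta+S/128\le S/2$, and iv) follows.
\end{proof}

A \emph{Kasner state of size $\eta$} is the state at a trapped time at which
\[
\max\{r^2,\ u,\ \Xi(1+\phi^2)\}\le\eta .
\]
In the next two lemmas $\eta$ is any sufficiently small number, the solution is at such a state at time $\bar\tau$, and a bar denotes values at $\bar\tau$. By \eqref{con},
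\begin{equation}\label{Zbar}
2\bar Z=\bar P\big(1+\bar\alpha^2+O(\eta)\big).
\end{equation}

\begin{lemma}[Escape]\label{escape}
If $|\bar\alpha|\ge\eta^{1/4}$, then $\phi'=\bar\phi'(1+O(\eta))$ and $Z=\bar Z(1+O(\eta))$ for all $\tau\ge\bar\tau$. The solution is regular, and
\begin{equation}\label{rule}
|\alpha_\infty|+|\alpha_\infty|^{-1}=(1+O(\eta))\big(|\bar\alpha|+|\bar\alpha|^{-1}\big).
\end{equation}
If in addition $|\bar\alpha|\le\frac12$, there is exactly one inversion after $\bar\tau$.
\end{lemma}

\begin{proof}
Write $v=\bar\phi'$ and $x=\tau-\bar\tau$. As long as $|\phi'-v|\le|v|/2$, we get from \eqref{con}, \eqref{mono} and \eqref{Zbar}
\[
P\ge\frac{E}{2Z}\ge\kappa:=\frac{c\bar P\bar\alpha^2}{1+\bar\alpha^2}\ge c\eta^{1/2}\bar P .
\]
Hence $\omega\le2\eta\bar P(1+\bar\phi^2)^{-1}e^{-2\kappa x}$ and $|\phi|\le|\bar\phi|+2|v|x$. It follows that
\[
\omega|\phi|\le C\eta\bar P(1+|v|/\kappa)e^{-\kappa x}\le C\eta^{1/2}|v|e^{-\kappa x},
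\]
and so
\[
\int\omega^2|\phi|\le C\eta|v|,\qquad \int\omega^2\phi^2\le C\eta v^2/\kappa\le C\eta\bar Z .
\]
The first integral shows that the assumption on $\phi'$ persists, with the stated error. The second, with \eqref{e1} and \eqref{mono}, gives the bound for $Z$. Since $P\ge\kappa$, the solution is regular. The left side of \eqref{rule} equals $2Z_\infty/|\phi'_\infty|$, so \eqref{rule} follows from \eqref{Zbar}.

If $|\bar\alpha|\le\frac12$, the ratio $Z/P$ starts below $2/3$ and ends above $2$. It is increasing up to a factor $1+O(\eta)$, so there is exactly one inversion.
\end{proof}

\begin{lemma}[Return]\label{return}
If $|\bar\alpha|\le\eta^{1/4}$, there is a first time $\tin>\bar\tau$ at which $P=\delta Z$. It depends continuously on the state at $\bar\tau$. At $\tin$ the solution is at an entry state, with $\theta\le C\eta^{1/2}$ and $\lambda\le C\eta$. The interval $[\bar\tau,\tin]$ contains exactly one inversion, and its length is at most $C|\log\bar u|/\bar P$. On it $\phi$ changes by at most $C\eta^{1/4}|\log\bar u|$, and
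\begin{equation}\label{local}
Z\asymp\bar P,\qquad \omega\le2\eta\bar P,\qquad E\le4\eta^{1/2}\bar P^2,\qquad a^2\le C\bar P^2e^{-c\bar P(\tin-\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\omega$ and $E$ follow from Lemma \ref{trap}. In particular $|\phi'|\le2\eta^{1/4}\bar P$. As long as $P\ge\delta\bar P/4$, the function $r$ decays exponentially, and so
\[
\omega(1+\phi^2)\le C\eta\bar Pe^{-c\bar P(\tau-\bar\tau)} .
\]
By \eqref{e1}, \eqref{mono} and \eqref{Zbar}, we then have $|Z'|\le C\eta\bar P^2$ and $Z=\frac12\bar P(1+O(\eta^{1/2}))$. Thus these estimates hold until $P=\delta Z$.

While $P\ge\frac34\bar P$ we have $(\log a^2)'\ge\bar P/3$, and $a^2\le C\bar P^2$ by \eqref{con}. This stage therefore lasts at most $C|\log\bar u|/\bar P$. While $\delta Z\le P\le\frac34\bar P$, equation \eqref{ric} gives $P'\le-c\bar P^2$. So $P-\delta Z$ vanishes, transversally, after a further time at most $C/\bar P$. At that time $a^2W=(2\delta-\delta^2-\theta)Z^2$, and we have an entry state by the choice of $C_0$. There is exactly one inversion, since $Z/P$ goes from about $1/2$ to $1/\delta$, with $P$ decreasing and $Z$ almost constant. The remaining assertions follow at once.
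\end{proof}

\section{Proof of the main results}\label{S5}

We first outline the argument. After each collapse, the value of $\alpha$ decides whether the solution escapes or starts another cycle, and this gives Theorem \ref{T1}. If $\alpha$ runs through the whole returning range on an interval of parameters, then the phase $\psi$ in the next collapse varies by a large amount. By Lemma \ref{collapse} iii), the next value of $\alpha$ changes sign many times, and we can select a subinterval and continue. This gives Theorem \ref{T2}. For Theorem \ref{T3} we show that $\alpha$, as an analytic function of $\ep$, is never too flat.

\subsection{The sequence of cycles}\label{S51}

\begin{proof}[Proof of Theorem \ref{T1}]
For the datum $d_0$ the ratio $P/Z$ tends to zero, with negative derivative for large $\tau$. So, $\delta$ being small, it crosses the value $\delta$ transversally at a time when $|A-A_-|<A_-/16$, $r>r_-/2$, $Z<2Z_-$, and all the inequalities defining an entry state are strict. For $d$ near $d_0$ we obtain an entry time $\tin_1$, continuous in $d$. Up to this time $A,Q>0$. As $d\to d_0$ we have $\theta_1\to0$, while $w_1\asymp1$. (The index $n$ will always refer to the $n$-th collapse.) By Lemma \ref{collapse}, Lemma \ref{trap} applies at $\tout_1$, and the state there is a Kasner state of size $\eta_1$.

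This proves a), apart from the curvature bound. The Ricci tensor is diagonal in the orthonormal frame of \eqref{M}, and its entries tangent to $d\sigma_k$ equal $(W+kr^2)/r^4\ge cr^{-4}$, see the appendix. The bound follows.

Whenever the $n$-th collapse is defined, set
\[
\chi_n=\alpha(\tout_n)\,\eta_n^{-1/4}.
\]
If $|\chi_n|\ge1$, the solution is regular by Lemma \ref{escape}. If $|\chi_n|\le1$, Lemma \ref{return} gives the $n$-th inversion and the next entry time $\tin_{n+1}$, with
\begin{equation}\label{tower}
\theta_{n+1}\le C\eta_n^{1/2},\qquad \lambda_{n+1}\le C\eta_n,\qquad \eta_{n+1}\le\eta_n^2 .
\end{equation}
In this case Lemma \ref{collapse} i), iv) and Lemma \ref{return} show that
\begin{equation}\label{nozero}
|\phi|\ge c\quad\text{on }[\tmid_n,\tin_{n+1}],
\end{equation}
because $\eta_n^{1/4}\theta_n^{-2}$ is small. If $|\chi_n|\le1$ for all $n$, the solution is oscillatory. This proves the dichotomy.

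For large $\tau$ a regular solution is at a Kasner state of arbitrarily small size, with $|\alpha|>\frac12$. So are the solutions with nearby data. By Lemma \ref{escape} they are regular, and $\alpha_\infty$ is continuous.

For an oscillatory solution, let $s$ increase by $\frac12|\log\eta_n|$ from $\tout_n$. During this time $u\le C\sqrt{\eta_n}$ by \eqref{ssys}, so $P$ is almost constant, and $h\le C\sqrt{\eta_n}$ by \eqref{mono}. Hence $Z/P=\frac12+O(\sqrt{\eta_n})$. On the other hand $P/Z\asymp\theta_n\to0$ at $\tfr_n$. This proves c).
\end{proof}

\subsection{Iteration of the scheme: a prescribed number of zeros in each cycle}\label{S52}

We call a compact interval $J$ of parameters \emph{full at level $n$} if the $n$-th collapse is defined and $|\chi_n|\le1$ on $J$, and $\chi_n$ takes the values $1$ and $-1$ at the two endpoints. All the times and states up to $\tout_{n+1}$ are then continuous on $J$.

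\begin{lemma}\label{step}
Assume \textbf{P1}.
\begin{description}
\item[a)] There are intervals full at level $1$ arbitrarily close to $0$.
\item[b)] Let $J$ be full at level $n$, and let $1\le N\le c/\max_J\eta_n$. Then there are compact intervals $J'\subset\hat J\subset J$ such that $J'$ is full at level $n+1$, and $|\alpha(\tout_{n+1})|\ge2$ at the endpoints of $\hat J$. For $\ep\in J'$, the function $\phi$ has exactly $N$ zeros in $[\tin_{n+1},\tmid_{n+1}]$.
\end{description}
\end{lemma}

\begin{proof}
a) By Lemma \ref{collapse} ii), the continuous function $\psi(\tmid_1)$ tends to $+\infty$ as $\ep\to0$. So, arbitrarily close to $0$, there are intervals at whose endpoints it takes two consecutive multiples of $\pi$. By iii), at these endpoints $\alpha(\tout_1)$ has opposite signs, and $|\alpha(\tout_1)|\ge c>\eta_1^{1/4}$. Hence some subinterval is full at level $1$.

b) By \eqref{nozero} and continuity, the sign of $\phi$ on $[\tout_n,\tin_{n+1}]$ and the integer $j=\lfloor\psi(\tin_{n+1})/\pi\rfloor$ are constant on $J$. Consider the continuous function $\Theta=\psi(\tmid_{n+1})$ on $J$.

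At both endpoints of $J$, Lemma \ref{escape} shows that $\phi'$ keeps its sign for all $\tau\ge\tout_n$. The two signs are opposite. At one endpoint we therefore have $\phi\phi'>0$, so that $\phi$ never vanishes again and $\Theta<(j+1)\pi$.

Moreover $\phi'(\tin_{n+1})=0$ at some point of $J$. There $E=\omega^2\phi^2$ at the entry time, so
\[
\frac{w_{n+1}}{\theta_{n+1}}=\frac{Z}{\omega\phi^2}\ge\frac1{\lambda_{n+1}}\ge\frac c{\eta_n}.
\]
By Lemma \ref{collapse} ii), $\Theta\ge(j+N+1)\pi$ at this point.

Consequently there is an interval $\hat J\subset J$ which $\Theta$ maps onto $[(j+N)\pi,(j+N+1)\pi]$, endpoints going to endpoints. By iii) and \eqref{tower}, at the endpoints of $\hat J$ the number $\alpha(\tout_{n+1})$ has opposite signs, and modulus at least $c\eta_n^{-1/4}\ge2$. So $\hat J$ contains an interval $J'$ full at level $n+1$. On $J'$ we have $\phi(\tmid_{n+1})\neq0$ by iv). Thus $\lfloor\Theta/\pi\rfloor=j+N$ there.
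\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $J_1\subset(0,\ep_1)$ full at level $1$. By \eqref{tower}, $\eta_n\le\eta_1^{2^{n-1}}$. If $J_1$ is close enough to $0$, we can therefore apply Lemma \ref{step} b) with $N=N_n$ at every level. We obtain
\[
J_1\supset\hat J_2\supset J_2\supset\hat J_3\supset J_3\supset\cdots .
\]
Let $\ep_*=\min\bigcap_nJ_n$. Its solution has $|\chi_n|\le1$ for all $n$, so it is oscillatory. The $n$-th inversion lies in $[\tout_n,\tin_{n+1}]$, and a) follows from \eqref{nozero}.

For $n\ge2$ let $I_n$ be the interval from the left endpoint of $\hat J_n$ to the first point of $\hat J_n$ where $|\chi_n|=1$. It lies between the left endpoints of $J_{n-1}$ and $J_n$, and these converge to $\ep_*$. On $I_n$ the solutions are regular, and $|\alpha(\tout_n)|$ goes from a value at least $2$ down to $\eta_n^{1/4}$. By \eqref{rule} and continuity, $|\alpha_\infty|$ takes on $I_n$ all the values in an interval whose endpoints tend to $1$ and $\infty$ with $n$. On the nonempty open subset where $\eta_n^{1/4}<|\alpha(\tout_n)|<\frac12$, Lemma \ref{escape} gives exactly $n$ inversions. This proves b). The interval found in the proof of Lemma \ref{step} a) contains such an open subset for $n=1$, which gives the last assertion.
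\end{proof}

\subsection{The oscillatory solutions have measure zero}\label{S53}

Assume \textbf{P2}, and fix a small $\ep_*>0$ with an oscillatory solution. We call it the \emph{reference solution} and mark its quantities with a star. We shall prove that $\ep_*$ is not a density point of the oscillatory set. In this subsection $\ep$ is complex, all discs are centered at $\ep_*$, the constants may depend on the path, and $o(1)$ is meant as $\ep_*\to0$, uniformly in $n$.

We use three standard facts.

\emph{Three circles.} Let $M_f(\rho)$ be the maximum modulus of a holomorphic $f$ on the disc of radius $\rho$. Then $\log M_f$ is convex in $\log\rho$. So if $M_f(\rho_2)\le(\rho_2/\rho_1)^DM_f(\rho_1)$ for one pair $\rho_1<\rho_2$, the same holds for every pair of radii not exceeding $\rho_1$. We then say that $f$ has \emph{degree at most $D$ below $\rho_1$}.

\emph{Cartan's estimate} \cite[Lecture 11]{Le}. Let $f$ be holomorphic and bounded by $e^D|f(z_0)|$ in $|z-z_0|\le2eR$, and let $0<\beta<1$. Then $|f|\ge(\beta/15e^3)^D|f(z_0)|$ in $|z-z_0|\le R$, outside a set of discs whose radii have sum at most $\beta R$.

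\emph{Duhamel's formula.} Let a vector field be holomorphic and bounded by $M\ge2$ in the unit neighborhood of an orbit segment of length at most $M$. Suppose that the forward propagators of the linearized equation are bounded by $M$. Then the complex solutions starting at distance $\beta\le cM^{-5}$ exist on the whole segment and stay within distance $2M\beta$.

\begin{lemma}\label{stab}
Consider the reference solution on an interval of length at most $T$, with $T$ large, in units such that $Z\asymp1$. Suppose that, for some $\tau_c$ in the interval,
\[
P+\omega\le C,\qquad a^2\le Ce^{-c|\tau-\tau_c|},\qquad |\phi|\le T^C,\qquad E\le T^{-L},
\]
where $L$ is a large enough constant. Then, in the variables $(\log a^2,\log r,\log A,Q,P,Z,\phi,\phi')$, the complex solutions starting at distance $\beta\le T^{-L}$ stay within distance $T^C\beta$.
\end{lemma}

\begin{proof}
The matrix of the linearized equation is block diagonal, up to entries of size $O(\sqrt E)$. The block of the first six variables is $\mathsf N+O(a^2)$, where $\mathsf N$ is constant and $\mathsf N^2=0$. Conjugating by $e^{\mathsf N(\tau-\tau_c)}$ leaves an integrable coefficient, so this block has propagators of size $O(T^2)$. The block of $(\phi,\phi')$ is the last equation in \eqref{sys}. Its propagators are $O(T)$, by the bound on $E$ in \eqref{e2}. The entries $O(\sqrt E)$ do not affect these bounds if $L$ is large, and Duhamel's formula applies.
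\end{proof}

For the reference solution put $\ell_n=1/\theta_n$ and $\ell_0=\log\ell_1$. Then
\begin{equation}\label{scales}
c\,\ell_{n-1}\le\log\ell_n\le C\ell_{n-1}^2,\qquad n\ge1 .
\end{equation}
Indeed, for $n\geq2$ the first inequality follows from \eqref{tower}. For the second, \eqref{nozero} gives $\theta_n\ge cr^4$ at $\tin_n$, and $\log(1/r)$ increases by at most $C\ell_j^2$ in the $j$-th cycle. Also $|\phi_*|\le C\ell_n^{3/2}$ up to $\tin_{n+1}$.

Define
\[
\tau_n^\flat=\tin_n+\ell_{n-1}^5/Z(\tin_n),\qquad \nu_n=\exp(-\ell_{n-1}^4).
\]
The time $\tau^\flat_n$ falls in Step 1 of the collapse. By \eqref{stage1} and \eqref{scales}, $P/Z\asymp E/Z^2\asymp\theta_n$ at this time. Moreover $u\le\nu_n^2$ on $[\tau_n^\flat,\tout_n]$, and $\eta_n^{1/4}\le\nu_n^2$. Finally, set
\[
g=2P/\omega,\qquad \xi=1/g=\Xi/2 .
\]

We prove the following statement by induction, with $D_n=C^n$ for a suitable $C$. Note that $D_n\le\ell_{n-1}$ when $\ep_*$ is small.
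\begin{description}
\item[H$_n$] On a disc of radius $R_n$ there is a holomorphic family of complex states satisfying \eqref{con}. For real $\ep$ the state belongs to the solution with datum $d(\ep)$, and for $\ep_*$ it is the state at $\tau_n^\flat$. Furthermore:
\begin{description}
\item[(a)] $a^2,r,A,Q,Z$ are $1+o(1)$ times their reference values, $\phi-\phi_*=o(1)$, and $P=o(Z_*)$;
\item[(b)] $g-g_*$ has degree at most $D_n$ below $R_n/2$, and $M_{g-g_*}(R_n/2)\ge g_*/2$;
\item[(c)] on any disc where $|g-g_*|\le g_*/(2+2\xi_*)$, we have $(\phi',\omega\phi)/\sqrt E=(\cos\psi_*,\sin\psi_*)+o(1)$.
\end{description}
\end{description}
On a disc as in (c), it follows from (a) and \eqref{con} that $E=g\,\omega_*Z_*(1+o(1))$. So the square root is well defined.

\emph{The case $n=1$.} Take $R_1=\ep_*/2$. At the fixed time $\tin_1(\ep_*)$ the state is holomorphic in $\ep$, and $(\phi,\phi')$ is $\ep$ times a holomorphic vector which does not vanish at $\ep=0$. In particular $\theta_1\asymp\ep_*^2$. Lemma \ref{stab}, with $T=\ell_0^5$, shows that up to $\tau_1^\flat$ all the variables stay within $\ep_*T^C$ of their reference values. This gives (a). The function $\phi/\ep$ solves a linear equation, whose coefficient and initial data are just as close to the reference ones. So at $\tau_1^\flat$
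\[
(\phi',\omega\phi)=\frac{\ep}{\ep_*}\big((\phi',\omega\phi)_*+o(\ep_*)\big).
\]
By \eqref{con}, $g=(\ep/\ep_*)^2g_*(1+o(1))$. This proves (b) and (c).

Now assume \textbf{H$_n$}, and write $\ell,\nu,D$ for $\ell_n,\nu_n,D_n$. We shall use that, for $n\ge2$,
\begin{equation}\label{sine}
\sin^2\psi_*=\omega_*^2\phi_*^2/E_*\le C\lambda_n\xi_*,\qquad \lambda_n=o(1).
\end{equation}

\emph{Step A: the predicted value of $\alpha$ is not flat.} With $\mathsf J_0,\mathsf J_1$ the Bessel functions, let
\begin{equation}\label{B}
\BB=\alpha\,\mathsf J_0(\xi)-2\xi\phi\,\mathsf J_1(\xi)=P^{-1}\big(\phi'\mathsf J_0(\xi)-\omega\phi\,\mathsf J_1(\xi)\big),
\end{equation}
evaluated on the family in \textbf{H$_n$}. Let $c_1$ be a small constant, and define $\rho$ by $M_{g-g_*}(\rho)=c_1g_*/(1+\xi_*)$. By (b), the radius $\bar\rho=(1+c/D)\rho$ is less than $R_n/2$, and $M_{g-g_*}(\bar\rho)\le2M_{g-g_*}(\rho)$. On the disc of radius $\bar\rho$ we thus have $|\xi-\xi_*|\le4c_1$, and by (c)
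\[
\BB=\frac{\sqrt E}{P}\Big(b(\xi)+o\big((1+\xi_*)^{-1/2}\big)\Big),\qquad b=\cos\psi_*\,\mathsf J_0-\sin\psi_*\,\mathsf J_1 .
\]
Put $\mathcal A=\sqrt{\ell/(1+\xi_*)}$. Then $\mathcal A\ge c$, and $M_\BB(\bar\rho)\le C\mathcal A$.

We claim that $M_\BB(\rho)\ge c\mathcal A$. If $\xi_*\le1$, then $n\ge2$ and \eqref{sine} gives $|b(\xi_*)|\ge\frac12$. Let $\xi_*\ge1$. For $x\ge1$ the linear map from $(\cos\psi_*,\sin\psi_*)$ to $(b(x),b'(x))$ has entries $O(x^{-1/2})$. Its determinant has modulus
\[
\mathsf J_0^2+\mathsf J_1^2-\mathsf J_0\mathsf J_1/x\ge\tfrac12(\mathsf J_0^2+\mathsf J_1^2)\ge c/x .
\]
Hence $|b(\xi_*)|+|b'(\xi_*)|\ge c\xi_*^{-1/2}$, while $b''=O(\xi_*^{-1/2})$ near $\xi_*$. At some point of the disc of radius $\rho$ we have $c_1/4\le|\xi-\xi_*|\le2c_1$. If $c_1$ is small, Taylor's formula gives $|b|\ge c\xi_*^{-1/2}$ either there or at the center. This proves the claim.

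By the three circles theorem, $\BB$ has degree at most $CD$ below $\rho$. Let $R_{n+1}=\rho\ell^{-L}$, with $L$ a large constant. Using \eqref{scales}, we get
\begin{equation}\label{lower}
M_\BB(R_{n+1}/2)\ge c(2\ell^L)^{-CD}\ge\nu^{1/2}.
\end{equation}

\emph{Step B: the rest of the collapse.} Use \eqref{ssys}, with the unknowns $(\log r,\log P,\log A,\phi,\alpha,\log u,Q)$. On the disc of radius $\rho$ their initial values are within $C\sqrt\ell$ of the reference ones. By the Schwarz lemma, on the disc of radius $R_{n+1}$ they are within $C\ell^{1/2-L}$.

Follow the family for the $s$-time, at most $C\ell$, which the reference solution needs to reach $\tout_n$. The terms containing $u$ are $O(\nu^2\ell^C)$. Without them the linearized system is triangular. The first three variations are constant. The next two solve a forced oscillator, whose frequency $\Xi_*\le C\ell$ decreases up to a negligible error. The last two are obtained by quadrature. So the propagators are bounded by $\ell^C$, and by Duhamel's formula the family stays within $\ell^{C-L}$ of the reference solution.

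By Bessel's equation, the expression \eqref{B} is a first integral of \eqref{ssys} when the terms containing $u$ are dropped. Along our family it therefore changes by $O(\nu^2\ell^C)$. At the final time $\Xi=O(\eta_n)$, so that
\begin{equation}\label{alphaB}
\alpha=\BB+O(\nu).
\end{equation}

\emph{Step C: the return.} Continue in the time $\tau$, for as long as the reference solution needs to go from $\tout_n$ to $\tau_{n+1}^\flat$. Use units in which $P_*(\tout_n)=1$. By \eqref{local} and \eqref{stage1}, Lemma \ref{stab} applies with $T=C\ell^5$ and $\tau_c=\tin_{n+1}$. It gives the family required in \textbf{H$_{n+1}$}, and property (a).

In this step $\phi'$ changes by $O(\eta_n^2\ell^C)$. By \eqref{alphaB}, at the final time
\[
\phi'=(1+o(1))\BB+O(\nu).
\]
By \eqref{lower}, $M_{\phi'}\asymp M_\BB\ge\nu^{1/2}$ at the radii $R_{n+1}/2$ and $R_{n+1}$. The constraint reads $P(2Z-P)=\phi'^2+O(\theta_{n+1})$, where $\theta_{n+1}\le C\nu^4$. From now on a star refers to the time $\tau^\flat_{n+1}$. Since $g_*\asymp\theta_{n+1}/\omega_*$, at both radii
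\[
M_{g-g_*}\asymp M_\BB^2/\omega_*\ge g_* .
\]
Indeed the left side exceeds $g_*$ by a factor at least $c\nu^{-3}$. This proves (b), with $D_{n+1}=CD_n$.

It remains to check (c). By (a) and \eqref{nozero}, $\omega\phi$ is $1+o(1)$ times its reference value. On a disc as in (c), $\omega\phi/\sqrt E$ therefore differs from $\sin\psi_*$ by at most
\[
|\sin\psi_*|\big(C/(1+\xi_*)+o(1)\big).
\]
This is $o(1)$ by \eqref{sine}. Hence $\phi'^2/E=\cos^2\psi_*+o(1)$. Since the disc is connected, $\phi'/\sqrt E=\cos\psi_*+o(1)$. The induction is complete.

\begin{proof}[Proof of Theorem \ref{T3}]
The radii $R_n$ tend to zero. Let $n$ be large, and let $\ep$ be real with $|\ep-\ep_*|\le R_{n+1}$. At the end of Step B its solution is at a Kasner state of size $2\eta_n$. If this solution is oscillatory, then $|\alpha|<(2\eta_n)^{1/4}$ by Lemma \ref{escape}. So $|\BB(\ep)|\le C\nu_n$ by \eqref{alphaB}.

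Apply Cartan's estimate to $\BB$, with $R=2R_{n+1}$ and $\beta=1/n$, at a point $z_0$ where $M_\BB(R_{n+1})$ is attained. This is possible because $\BB$ has degree at most $CD_n$ below $\rho$, and $\rho\ge12R_{n+1}$. Outside discs whose radii have sum at most $2R_{n+1}/n$, we obtain
\[
|\BB|\ge(15e^3n)^{-CD_n}\nu_n^{1/2}>C\nu_n .
\]
So the oscillatory parameters fill a proportion at most $2/n$ of $[\ep_*-R_{n+1},\ep_*+R_{n+1}]$. The oscillatory set, which is relatively closed, thus has no density point in $(0,\ep_0)$. Hence it has measure zero.

All our constants are locally uniform in $d_0$. The last assertion follows from the first, applied to the lines on which $(r_+,Q_+)$ is constant, and from Fubini's theorem.
\end{proof}

\section{Semi-conjugacy with the shift}\label{S6}

Let $\sigma$ be the shift on $\Sigma=\{1,2\}^{\mathbb N}$. Assume \textbf{P1}, and fix an interval full at level $1$ and close to $0$. Apply Lemma \ref{step} b) repeatedly, with both $N=1$ and $N=2$. This gives $2^{n-1}$ intervals full at level $n$. Let $\aleph$ be the set of parameters which belong to one of them for every $n$, and let $\aleph_n$ be the set of the corresponding states at $\tout_n$.

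The flow induces return maps $F_n:\aleph_n\to\aleph_{n+1}$. Let $\Psi_n:\aleph_n\to\Sigma$ assign to a state the sequence of the numbers of zeros of $\phi$ between its consecutive future inversions.

\begin{theorem}
The maps $\Psi_n$ are continuous and onto, and $\Psi_{n+1}\circ F_n=\sigma\circ\Psi_n$. If \textbf{P2} holds, then $\aleph$ is a Cantor set, and each sequence in $\Sigma$ is realized by exactly one of its points.
\end{theorem}

\begin{proof}
Two intervals of the same level are disjoint, since their solutions have different numbers of zeros in some collapse. So $\aleph$ is compact, and the itinerary is a continuous map from $\aleph$ to $\Sigma$. It is onto, since nested compact intervals have a common point. The map $\aleph\to\aleph_n$ is a continuous surjection between compact metric spaces, so $\Psi_n$ is continuous as well. The identity holds by definition.

The parameters with a given itinerary form an interval of oscillatory solutions. Under \textbf{P2} this interval is a point, by Theorem \ref{T3}. The itinerary map is then a homeomorphism.
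\end{proof}

\appendix
\section{Derivation of the reduced equations}

The theory is defined by the Lagrangian density
\[
R-2\Lambda-F_{\mu\nu}F^{\mu\nu}-2D_\mu\phi\,\overline{D^\mu\phi}-2m^2|\phi|^2,\qquad F=d\mathbf A,\quad D=\nabla+iq\mathbf A .
\]
Insert \eqref{M}, with the lapse $ar^2$ replaced by $\mathsf n\,ar^2$, and put $x=\log r$, $y=\log a$. Up to a factor $2$ and a total derivative, the reduced Lagrangian is
\[
\mathsf n^{-1}\big(-x'^2-2x'y'+a^{-2}A'^2+\phi'^2\big)-\mathsf n\big(q^2A^2r^4\phi^2-ka^2r^2+(\Lambda+m^2\phi^2)a^2r^4\big).
\]
Set $P=-x'$, $Z=-x'-y'$ and $Q=A'/a^2$. At $\mathsf n=1$, the variation of $\mathsf n$ gives \eqref{con}, and the variations of $y,x,A,\phi$ give \eqref{sys}. The remaining field equations hold identically, because $\phi$ is real.

The Einstein equations can also be written as
\[
R_{\mu\nu}=(\Lambda+m^2|\phi|^2)\mathbf g_{\mu\nu}+2F_{\mu\rho}F_\nu{}^{\rho}-\tfrac12\mathbf g_{\mu\nu}F_{\rho\kappa}F^{\rho\kappa}+2\,\mathrm{Re}\big(D_\mu\phi\,\overline{D_\nu\phi}\big).
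\]
For \eqref{M} this tensor is diagonal. On a unit vector tangent to $d\sigma_k$ it takes the value $\Lambda+m^2\phi^2+Q^2/r^4=(W+kr^2)/r^4$.

\end{document}
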